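\documentclass[10pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{On the identities of a semigroup with\\ the permutation property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Semigroups with the permutation property are considered. It is shown
that every such semigroup satisfies a nontrivial semigroup identity,
which depends only on the number of permuted factors. In particular,
a semigroup $S$ satisfies an identity whenever its algebra $K[S]$
over a field $K$ satisfies a polynomial identity. No finiteness
condition on $S$ is needed. Moreover, a multiplicative subsemigroup of
any PI-algebra is shown to satisfy an identity as soon as it
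satisfies a finite disjunction of identities. In contrast to the case
of matrices, the absence of free subsemigroups is not sufficient,
even for two generators.
\end{abstract}

\section{Introduction}

Let $n\geqslant 2$. A semigroup $S$ has the property $\PP_n$ if for
all $s_1,\ldots,s_n\in S$ there is a permutation $\sigma\neq\id$ of
$\{1,\ldots,n\}$ such that
$$s_1s_2\cdots s_n=s_{\sigma(1)}s_{\sigma(2)}\cdots s_{\sigma(n)}.$$
It has the \emph{permutation property} if this holds for some $n$.
The notion was introduced by Restivo and Reutenauer \cite{RR} in
connection with the Burnside problem. It is the basic combinatorial
consequence of a polynomial identity: if the algebra $K[S]$ over a
field $K$ satisfies an identity of degree $n$, then $S$ has $\PP_n$.
On the other hand, the permutation property does not imply that
$K[S]$ is a PI-algebra. For both classes of semigroups we refer to
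\cite{semalg}, Chapters 19 and 20.

Taking $s_i=s^it$, one sees that $\PP_n$ yields a finite list of
nontrivial relations, at least one of which holds for any given
$s,t\in S$. However, the relation varies with $s$ and $t$. This leads
to the following problem. \emph{Does a semigroup $S$ satisfy a
nontrivial semigroup identity if $K[S]$ is a PI-algebra or, more
generally, if $S$ has the permutation property?}

A positive answer is known for several classes. Groups with the
permutation property are finite-by-abelian-by-finite \cite{CLMR}, and
this extends to the groups of fractions of cancellative semigroups
\cite{semalg}. Finitely generated semigroups of matrices are covered
by the generalised Tits alternative of Okni\'nski and Salwa
\cite{OS}. By a theorem of Anan'in \cite{ananin}, this includes the
case where $K[S]$ is a finitely generated Noetherian PI-algebra.
Beyond the Noetherian case, Wiertel \cite{wiertel} proved that the
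Hecke--Kiselman monoid of a finite oriented graph satisfies an
identity exactly when its algebra is a PI-algebra. Finitely generated
semigroups with the permutation property have polynomial growth
\cite{semalg}, but by an example of Shneerson \cite{shneerson}
polynomial growth does not force an identity. To our knowledge, the
problem has remained open in general, even for finitely generated $S$
such that $K[S]$ is a PI-algebra.

We solve it in full, by means of one sequence of words in the free
monoid $F=\langle x,y\rangle$. For $k\geqslant1$, let $z_k$ be the
product, in the lexicographic order, of all words of length $k$. Put
$u_1=x$, $v_1=y$ and
\begin{equation}\label{words}
\begin{aligned}
u_{k+1}&=(z_ku_kz_k)^{k!}\,(z_kv_kz_k)^{k!},\\
v_{k+1}&=(z_kv_kz_k)^{k!}\,(z_ku_kz_k)^{k!}.
\end{aligned}
\end{equation}
By induction, $u_k$ and $v_k$ are distinct words of the same length.
The recursion is modelled on Mal'cev's identities for nilpotent
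groups \cite{malcev}.

\begin{theorem}\label{main}
For every $n\geqslant2$ there exists $k=k(n)$ such that every
semigroup with the property $\PP_n$ satisfies the identity $u_k=v_k$.
In particular, this identity holds in every semigroup $S$ such that,
for some field $K$, the algebra $K[S]$ satisfies a polynomial identity
of degree $n$.
\end{theorem}

The second assertion also holds for PI-algebras with a nondegenerate
$S$-grading, see Lemma~\ref{graded}. Since $\PP_n$ is a first order
sentence, a value of $k(n)$ can be found by enumerating its
consequences. The proof does not give an explicit bound.

The method comes from the work of Okni\'nski and Wiertel \cite{OW} on
the radical of a Hecke--Kiselman algebra. For an oriented cycle, they
show that the part of the monoid built from semigroups of matrix type
has zero annihilator. To this end, an element of the algebra is
multiplied on the right until every generator either annihilates it
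or fixes it. We apply this device to differences $p-q$ of elements of
$S$, multiplying until no further multiplication can annihilate the
result. In \cite{OW} the process stops because the monoid is
$\mathcal J$-trivial and the ideal in question is finite dimensional.
Neither fact is available here, and the permutation property takes
over their role. The argument also runs in the opposite direction. We
first arrange that the ideals of $S$ annihilate no nonzero
differences. Then we deduce that $S$ has an ideal whose corners $zSz$
are cancellative, as they are in a semigroup of matrix type over a
group with no zero entries in the sandwich matrix.

Next, we consider semigroups contained in a PI-algebra, with elements
that need not be linearly independent. Let $E$ be a finite set of
pairs of distinct nonempty words in $F$. We say that $S$
\emph{satisfies the disjunction $E$} if for all $s,t\in S$ there is
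$(p,q)\in E$ with $p(s,t)=q(s,t)$. For groups, conditions of this kind
were studied by Semple and Shalev \cite{SS}, \cite{shalev}, who showed
that they imply a semigroup identity in the residually finite case.
Our second theorem determines how much of the result of \cite{OS}
survives when matrices are replaced by an arbitrary PI-algebra.

\begin{theorem}\label{second}
Let $K$ be a field.
\begin{enumerate}
\item A multiplicative subsemigroup of a PI-algebra over $K$ satisfies
a nontrivial identity if and only if it satisfies a finite
disjunction.
\item There is a $2$-generated multiplicative subsemigroup of a
PI-algebra over $K$ that satisfies no nontrivial identity and has no
free subsemigroup of rank two.
\end{enumerate}
\end{theorem}

Two standard tools of PI-theory also enter the proofs: staircase
arguments, and the passage to an ultraproduct followed by a maximal
quotient, which goes back to Amitsur. Both can be found in
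\cite{rowen}.

\section{Some background}

Ideals of a semigroup are assumed to be nonempty, and all identities
are nontrivial. The property $\PP_n$ is left-right symmetric, and it
is inherited by subsemigroups and homomorphic images. It also passes
from $S$ to the monoid $S^1$, because a factor equal to $1$ can be
exchanged with its neighbour. If $\sigma\neq\id$, then the least $r$
with $\sigma(r)\neq r$ is called the \emph{first moved index} of
$\sigma$. It satisfies $\sigma(r)>r$.

The link with polynomial identities is given by the following well
known observation. It applies to $R=K[S]$, with $R_s=Ks$, and also to
twisted semigroup algebras.

\begin{lemma}\label{graded}
Let $R=\bigoplus_{s\in S}R_s$ be a $K$-algebra graded by a semigroup
$S$. Assume that $R$ satisfies a polynomial identity of degree
$n\geqslant 2$ and that $R_{s_1}\cdots R_{s_n}\neq0$ for all
$s_1,\ldots,s_n\in S$. Then $S$ has $\PP_n$.
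\end{lemma}
\begin{proof}
After linearization, we may assume that the identity has the form
$$x_1\cdots x_n=\sum_{\sigma\neq\id}\gamma_\sigma
x_{\sigma(1)}\cdots x_{\sigma(n)},\qquad \gamma_\sigma\in K.$$
Substitute elements of $R_{s_1},\ldots,R_{s_n}$ with a nonzero product.
Then some term on the right has degree $s_1\cdots s_n$.
\end{proof}

If $p,q\in F$ are distinct, then $ptq\neq qtp$ for a suitable letter
$t\in\{x,y\}$. This is clear if $|p|=|q|$. If $|p|<|q|$, choose $t$
different from the letter of $q$ in position $|p|+1$; the remaining
case is symmetric. The relation $ptq=qtp$ is a consequence of $p=q$.
Hence, the two words in each pair of a disjunction may be assumed to
have equal lengths. Moreover, the free semigroup of countable rank
embeds in $F$. So a semigroup satisfying an identity also satisfies
one in $x,y$, with sides of equal lengths.

The next two results are needed only for Theorem~\ref{second}. The
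first is a consequence of Posner's theorem, see \cite{rowen}, and the
second is proved in \cite{OS}.

\begin{theorem}\label{known}
\begin{enumerate}
\item Every prime PI-algebra embeds in $M_m(L)$, for some
$m\geqslant1$ and some field $L$.
\item A finitely generated subsemigroup of $M_m(L)$ either has a free
subsemigroup of rank two or satisfies an identity.
\end{enumerate}
\end{theorem}

We end this section with the cancellative case of Theorem~\ref{main}.
It is essentially known from \cite{CLMR} and \cite{semalg}, and a
direct proof is included for completeness. We use the product Ramsey
theorem, see \cite{ramsey}, Section 5.1: for every $n$ there is
$\ell\geqslant n$ such that every colouring of $\{1,\ldots,\ell\}^n$
with $n!$ colours is constant on a \emph{box}, that is, on a product
of $n$ sets with two elements each.

\begin{proposition}\label{cancellative}
For every $n\geqslant2$ there exists $M\geqslant1$ such that every
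cancellative semigroup $T$ with $\PP_n$ satisfies $x^My^M=y^Mx^M$.
\end{proposition}
\begin{proof}
Let $p,q\in T$. Apply $\PP_n$ to the elements $w_i=p^iq$, and let $r$
be the first moved index of the resulting permutation. Cancelling
$w_1\cdots w_{r-1}p^r$ we get $qT\cap pT\neq\emptyset$. So, by Ore's
theorem, $T$ embeds in a group. Let $\ell$ be as above and let
$N=\ell!$.

We claim that for any $g,h\in T$ there exists $m$, with
$1\leqslant m<n$, such that $g^N$ commutes with
\begin{equation}\label{c}
c=hg^{j_1}hg^{j_2}\cdots hg^{j_{m-1}}h
\end{equation}
for all $(j_1,\ldots,j_{m-1})$ in some box in
$\{1,\ldots,\ell\}^{m-1}$. For $m=1$ this means that $g^N$ commutes
with $c=h$.

Indeed, colour $(k_1,\ldots,k_n)\in\{1,\ldots,\ell\}^n$ by a
permutation provided by $\PP_n$ for the elements $w_i=hg^{k_i}$.
Choose a box $D_1\times\cdots\times D_n$ of constant colour $\sigma$.
Let $r$ be the first moved index of $\sigma$ and let $s=\sigma(r)$.
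After cancelling $w_1\cdots w_{r-1}h$, on this box we get
$$g^{k_r}c\,g^{k_s}b=g^{k_s}b',
\qquad\text{where } c=w_{r+1}\cdots w_{s-1}h,$$
and $b,b'$ are products of elements $w_i$ with $i\neq s$. Thus
$g^{-k_s}(g^{k_r}c)g^{k_s}=b'b^{-1}$ takes the same value for both
$k_s\in D_s$. The difference of the two elements of $D_s$ divides $N$.
Therefore $g^N$ commutes with $g^{k_r}c$, and hence with $c$. The claim
follows, with $m=s-r$.

As a first consequence,
\begin{equation}\label{conj}
g^N \text{ commutes with } hg^Nh^{-1}\quad\text{for all } g,h\in T.
\end{equation}
This is clear if $m=1$. Otherwise, take two elements $c,c'$ as in
(\ref{c}) that differ only in $j_1$. Then $g^N$ commutes with
$c'c^{-1}=hg^{\delta}h^{-1}$, where $0<|\delta|<\ell$, and $\delta$
divides $N$.

Now, fix $g,h\in T$ and put $f=g^N$, $f_i=h^ifh^{-i}$. By (\ref{conj}),
applied to $g$ and $h^i$, the element $f$ commutes with every $f_i$,
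$i\geqslant1$. The claim, applied to $f$ and $h$, shows that $f^N$
commutes with an element of the form
$$hf^{j_1}\cdots hf^{j_{m-1}}h=f_1^{j_1}\cdots f_{m-1}^{j_{m-1}}h^m,
\qquad 1\leqslant m<n.$$
So $f^N$ commutes with $h^m$, and we may take $M=N^2$.
\end{proof}

\section{Main results}

Let $S$ be a monoid. Every ideal $I$ of $S$ determines two congruences
\begin{align*}
\eta_I&=\{(p,q): pt=qt \text{ for all } t\in I\},\\
\eta'_I&=\{(p,q): tp=tq \text{ for all } t\in I\}.
\end{align*}
We call $S$ \emph{faithful} if both are trivial for every ideal $I$.
Our first goal is to find cancellative corners in a faithful monoid
with the permutation property.

It is convenient to work in $K[S]$, where $K$ is any field. Elements
$p-q$, with $p,q\in S$, are called \emph{binomials}. They form a set
closed under multiplication by $S$ on either side. If $S$ is faithful,
then using the ideal $I=StS$ we get that
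\begin{equation}\label{faithful}
\alpha St\neq0\quad\text{for every nonzero binomial $\alpha$ and every
$t\in S$}.
\end{equation}
A binomial $\alpha$ is called \emph{stable} if $\alpha t\neq0$ for all
$t\in S$. The following lemma is the counterpart of the choice of an
extremal element made in \cite{OW}.

\begin{lemma}\label{stable}
Let $S$ be a faithful monoid with $\PP_n$. Then for every nonzero
binomial $\alpha$ there exists $c\in S$ such that $\alpha c$ is stable.
\end{lemma}
\begin{proof}
Suppose that every element of $\alpha S$ is annihilated on the right
by an element of $S$. Then the same is true of every finite subset of
$\alpha S$. Indeed, if $t$ annihilates $\beta_1,\ldots,\beta_{j-1}$
and $t'$ annihilates $\beta_jt\in\alpha S$, then $tt'$ annihilates
$\beta_1,\ldots,\beta_j$.

Put $\alpha_0=\alpha$ and $t_1=1$. Let $1\leqslant r\leqslant n$, and
assume that $\alpha_0,\ldots,\alpha_{r-1}\in\alpha S$ and $t_r\in S$
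have been chosen so that $\alpha_{r-1}t_r\neq0$. Choose $t_{r+1}\in S$
with
$$\alpha_0t_{r+1}=\cdots=\alpha_{r-1}t_{r+1}=0.$$
By (\ref{faithful}), there exists $c_r\in S$ such that
$\alpha_{r-1}t_rc_rt_{r+1}\neq0$. Define $w_r=t_rc_r$ and
$\alpha_r=\alpha_{r-1}w_r$. Then $\alpha_rt_{r+1}\neq0$, so the
construction can be continued.

We obtain elements $w_1,\ldots,w_n$ with
$\alpha w_1\cdots w_n=\alpha_n\neq0$. If $r<s$, then
$\alpha_{r-1}w_s=0$, because $w_s\in t_sS$ and $t_s$ annihilates
$\alpha_0,\ldots,\alpha_{s-2}$. Hence, for every $\sigma\neq\id$, with
first moved index $r$, we have
$$\alpha w_{\sigma(1)}\cdots w_{\sigma(n)}
=\alpha_{r-1}w_{\sigma(r)}\cdots w_{\sigma(n)}=0.$$
This contradicts $\PP_n$.
\end{proof}

The element $c$ found above depends on $\alpha$. The main step is to
show that a single element of $S$ annihilates or stabilizes all
binomials.

\begin{lemma}\label{uniform}
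Let $S$ be a faithful monoid with $\PP_n$. Then there exists $z\in S$
such that, for every binomial $\alpha$, the element $\alpha z$ is zero
or stable.
\end{lemma}
\begin{proof}
Suppose that there is no such $z$. Put $e_0=1$. Let
$1\leqslant r\leqslant n$, and assume that
$w_1,\ldots,w_{r-1},e_{r-1}\in S$ have been defined. By our
supposition, there is a binomial $\alpha_r$ such that
$$\beta_r=\alpha_rw_1\cdots w_{r-1}e_{r-1}$$
is neither zero nor stable. So $\beta_rt_r=0$ for some $t_r\in S$,
while by Lemma~\ref{stable} there is $c_r\in S$ such that $\beta_rc_r$
is stable. Define
$$w_r=e_{r-1}t_r,\qquad e_r=e_{r-1}c_r.$$
Note that $w_s\in e_{s-1}S\subseteq e_rS$ whenever $s>r$.

Let $\sigma\neq\id$ be a permutation with first moved index $r$. Then
$$\alpha_rw_1\cdots w_n=\beta_rt_rw_{r+1}\cdots w_n=0.$$
On the other hand, $w_{\sigma(r)}\in e_rS=e_{r-1}c_rS$, so that
$$\alpha_rw_{\sigma(1)}\cdots w_{\sigma(n)}
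\in\alpha_rw_1\cdots w_{r-1}e_{r-1}c_rS=\beta_rc_rS.$$
The latter set does not contain zero. Therefore
$w_1\cdots w_n\neq w_{\sigma(1)}\cdots w_{\sigma(n)}$ for every
$\sigma\neq\id$, which contradicts $\PP_n$.
\end{proof}

\begin{proposition}\label{corner}
Every faithful monoid $S$ with $\PP_n$ has an ideal $I$ such that the
semigroup $zSz$ is cancellative for every $z\in I$.
\end{proposition}
\begin{proof}
Let $I_1$ be the set of all $z\in S$ such that $pzt=qzt$ implies
$pz=qz$, for any $p,q,t\in S$. It is nonempty by Lemma~\ref{uniform}.
Suppose that $z\in I_1$, $a,b\in S$ and $p(azb)t=q(azb)t$. Then
$paz=qaz$, whence $p(azb)=q(azb)$. So $I_1$ is an ideal. By symmetry,
the elements $z$ such that $tzp=tzq$ always implies $zp=zq$ form an
ideal $I_2$. The set $I=I_1\cap I_2$ contains $I_1I_2$, so it also is
an ideal.

Let $z\in I$, $p,q\in zSz$ and $t\in S$. Since $p,q\in Sz$ and
$z\in I_1$, the equality $pt=qt$ implies $p=q$. Since $p,q\in zS$ and
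$z\in I_2$, so does the equality $tp=tq$.
\end{proof}

It remains to reduce Theorem~\ref{main} to the faithful case. This is
the purpose of the factors $z_k$ in (\ref{words}).

\begin{proof}[Proof of Theorem~\ref{main}]
We use two properties of the words (\ref{words}).
\begin{itemize}
\item[(a)] A congruence on $F$ containing $(u_k,v_k)$ also contains
$(u_j,v_j)$ for all $j\geqslant k$.
\item[(b)] Every $w\in F$ is a factor of $z_k$ for all
$k\geqslant|w|$. Hence, every ideal of a homomorphic image of $F$
contains the image of $z_k$ for all sufficiently large $k$.
\end{itemize}
Suppose that for every $k$ there is a semigroup $S_k$ with $\PP_n$
that does not satisfy $u_k=v_k$. Choose a homomorphism
$F\rightarrow S_k^1$ that separates $u_k$ and $v_k$, and let $\rho_k$
be its kernel. Then $F/\rho_k$ has $\PP_n$, and (a) implies that
$(u_j,v_j)\notin\rho_k$ for $j\leqslant k$. Fix a nonprincipal
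ultrafilter $\mathcal U$ on the positive integers and let
$$\rho_\infty=\{(p,q)\in F\times F:
\{k:(p,q)\in\rho_k\}\in\mathcal U\}.$$
This is a congruence containing none of the pairs $(u_j,v_j)$. Given
$w_1,\ldots,w_n\in F$, the property $\PP_n$ of $F/\rho_k$ provides a
permutation $\sigma_k\neq\id$ for every $k$, and $\sigma_k$ is
constant on a set belonging to $\mathcal U$. So $F/\rho_\infty$ has
$\PP_n$.

By Zorn's lemma, there is a congruence $\rho\supseteq\rho_\infty$ that
is maximal with respect to containing none of the pairs $(u_j,v_j)$.
The monoid $S=F/\rho$ has $\PP_n$. We keep the notation $u_k,v_k,z_k$
for the images of these words in $S$. Then $u_k\neq v_k$ for every
$k$. However, by the maximality of $\rho$ and by (a), every nontrivial
congruence on $S$ contains $(u_k,v_k)$ for all sufficiently large $k$.

We claim that $S$ is faithful. Suppose that $\eta_J$ or $\eta'_J$ is
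nontrivial for an ideal $J$ of $S$. By (b), we can choose $k$ such
that $z_k\in J$ and this congruence contains $(u_k,v_k)$. Then
$u_kz_k=v_kz_k$ or $z_ku_k=z_kv_k$. In both cases
$z_ku_kz_k=z_kv_kz_k$. Hence $u_{k+1}=v_{k+1}$, a contradiction.

So $S$ has an ideal $I$ as in Proposition~\ref{corner}. Let $M$ be as
in Proposition~\ref{cancellative}, and choose $k\geqslant M$ with
$z_k\in I$. The elements $z_ku_kz_k$ and $z_kv_kz_k$ lie in the
cancellative semigroup $z_kSz_k$, which has $\PP_n$. Since $M$ divides
$k!$, their powers with exponent $k!$ commute. This means that
$u_{k+1}=v_{k+1}$ in $S$, again a contradiction.

The first assertion is proved. The second follows from it by
Lemma~\ref{graded}.
\end{proof}

We turn to subsemigroups of PI-algebras. Here the maximal congruence
is replaced by an ideal of the algebra, and faithfulness is replaced
by primeness. For this, we have to lift relations through ideals with
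square zero. The proof ends with the classical Prouhet--Thue--Morse
product.

\begin{lemma}\label{lift}
For every finite disjunction $E$ there exist distinct words $f,g\in F$
of equal lengths with the following property. Let $T$ be a
multiplicative subsemigroup of a $K$-algebra $A$, and let $N$ be an
ideal of $A$ with $N^2=0$. If $T$ satisfies $E$, then
$f(u,v)=g(u,v)$ for all $u,v\in T$ such that $v-u\in N$.
\end{lemma}
\begin{proof}
We may assume that $|p|=|q|$ for all $(p,q)\in E$. To a word $w$ of
length $\ell$ we assign the polynomial
$$\varphi_w=\sum_j\lambda^{j-1}\mu^{\ell-j}\in K[\lambda,\mu],$$
where $j$ runs over the positions of the letter $y$ in $w$. Then
$\psi=\prod_{(p,q)\in E}(\varphi_p-\varphi_q)$ is a nonzero
homogeneous polynomial. Let $d$ be its degree, and let $Q$ be the
ideal of $K[\lambda,\mu]$ generated by the polynomials
$\lambda^{i-1}\psi(\lambda^i,\mu^i)$, for $i=1,\ldots,d+1$.

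Let $u,v\in T$ be such that $e=v-u\in N$. We treat $N$ as a
$K[\lambda,\mu]$-module, with $\lambda$ and $\mu$ acting as the left
and the right multiplication by $u$. Since $N^2=0$, we have
\begin{equation}\label{linear}
w(u,v)=u^{|w|}+\varphi_w\cdot e
\end{equation}
for every nonempty word $w$. For $i\geqslant1$, the elements $u^i$ and
$u^{i-1}v$ of $T$ differ by $\lambda^{i-1}\cdot e$, and they satisfy
one of the relations of $E$. Applying (\ref{linear}) to this pair, we
get $\lambda^{i-1}\psi(\lambda^i,\mu^i)\cdot e=0$. Thus $Q\cdot e=0$.
So it is enough to find distinct words $f,g$ of equal lengths such
that $\varphi_f-\varphi_g\in Q$.

Let $(\lambda_0,\mu_0)$ be a zero of $Q$ over the algebraic closure of
$K$, with $\lambda_0\mu_0\neq0$, and let $\zeta=\lambda_0/\mu_0$. Then
$\zeta,\zeta^2,\ldots,\zeta^{d+1}$ are roots of the nonzero polynomial
$\psi(t,1)$, which has degree at most $d$. Two of them coincide, so
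$\zeta^m=1$ for $m=d!$. By the Nullstellensatz,
$(\lambda\mu)^c(\lambda^m-\mu^m)^c\in Q$ for some $c\geqslant1$. Hence
$Q$ contains
$$\chi=(\lambda\mu)^c\prod_{i=0}^{c-1}
(\lambda^{2^im}-\mu^{2^im}).$$
This polynomial is nonzero and homogeneous. By the uniqueness of
binary expansions, the $2^c$ monomials obtained by expanding the
product are distinct, each occurring with sign $+$ or $-$. So
$\chi=\varphi_f-\varphi_g$ for two distinct words $f,g$ of length
$\deg\chi+1$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
1. An identity in $x,y$ is a disjunction with one member. Conversely,
let $S$ be a subsemigroup of a PI-algebra $R$, which we may assume to
be unital. Suppose that $S$ satisfies a finite disjunction $E$, but no
identity.

Let $(f_k,g_k)$, $k\geqslant1$, be a list of all pairs of distinct
words of equal lengths, with each pair occurring infinitely many
times. Put $p_1=x$, $q_1=y$ and
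$$p_{k+1}=f_k(p_k,q_k),\qquad q_{k+1}=g_k(p_k,q_k).$$
Then $p_k,q_k$ are distinct words of equal lengths, and the relation
$p_k=q_k$ implies $p_{k+1}=q_{k+1}$. For every $k$ choose
$s_k,t_k\in S$ with $p_k(s_k,t_k)\neq q_k(s_k,t_k)$. Let $s,t$ be the
classes of the sequences $(s_k),(t_k)$ in a nonprincipal ultrapower of
$R$. The semigroup generated by $s,t$ satisfies $E$, the unital
subalgebra $B$ generated by $s,t$ is a PI-algebra, and all elements
$d_k=p_k(s,t)-q_k(s,t)$ are nonzero.

Let $P$ be an ideal of $B$ that is maximal with respect to containing
none of the $d_k$. Put $A=B/P$, keep the notation $s,t,d_k$ for the
images in $A$, and let $T\subseteq A$ be the semigroup generated by
$s,t$. Then $T$ satisfies $E$. It satisfies no identity, because the
identity $f_k=g_k$ would give $d_{k+1}=0$. Moreover, every nonzero
ideal of $A$ contains $d_k$ for all sufficiently large $k$.

Suppose that $JJ'=0$ for nonzero ideals $J,J'$ of $A$. Then
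$N=J\cap J'$ has square zero and contains $d_k$ for all sufficiently
large $k$. Choose such a $k$ for which $(f_k,g_k)$ is the pair given
by Lemma~\ref{lift}. We get $d_{k+1}=0$, a contradiction. Therefore
$A$ is prime. Since $T$ satisfies $E$, it has no free subsemigroup of
rank two. So Theorem~\ref{known} implies that $T$ satisfies an
identity. This contradiction proves the first assertion.

2. Let $R_0$ be the algebra of upper triangular $3\times3$ matrices
over $K[\lambda,\nu]$ whose $(1,1)$ and $(3,3)$ entries lie in
$K[\lambda]$. Denote the matrix units by $e_{ij}$, and put
$$W=\bigoplus_{k\geqslant0}(\lambda-1)^k\nu^kK[\lambda].$$
Since $W$ is a $K[\lambda]$-module, $We_{13}$ is an ideal of $R_0$. Let
$S$ be the subsemigroup of the PI-algebra $R_0/We_{13}$ generated by
the images of
$$a=e_{11}+\nu e_{22}+e_{33},\qquad
b=\lambda e_{11}+e_{12}+e_{23}+e_{33}.$$
By induction on $m\geqslant1$, in $R_0$ we have
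\begin{equation}\label{matrix}
a^{k_0}ba^{k_1}b\cdots ba^{k_m}=
\begin{pmatrix}
\lambda^m&\lambda^{m-1}\nu^{k_m}&
\sum_{r=1}^{m-1}\lambda^{r-1}\nu^{k_r}\\
0&0&\nu^{k_0}\\
0&0&1
\end{pmatrix}.
\end{equation}

Let $p,q\in F$ be distinct words of length $\ell$. In the $(1,3)$
entry of $p(b,ba^\ell)b$, the coefficient of $\nu^\ell$ is
$\sum_r\lambda^{r-1}$, where $r$ runs over the positions of $y$ in
$p$. The coefficients obtained for $p$ and $q$ differ by a nonzero
polynomial of degree less than $\ell$, which is not divisible by
$(\lambda-1)^\ell$. So $S$ does not satisfy $p=q$. It follows that $S$
satisfies no identity.

Finally, suppose that $s,t\in S$ freely generate a free semigroup.
Then so do $st$ and $ts$. Since $s,t$ are not both powers of $a$, the
elements $st,ts$ are represented by words involving $b$. Hence there
is an integer $C$ such that every product of $L$ factors from
$\{st,ts\}$ is represented by a word as in (\ref{matrix}), with
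$m\leqslant CL$ and all $k_r\leqslant C$. Expanding in powers of
$\lambda-1$, we see that this product is determined by $m,k_0,k_m$ and
the integers
$$\sum_{1\leqslant r<m,\ k_r=k}\binom{r-1}{j},
\qquad 0\leqslant j<k\leqslant C.$$
There are at most $C^2$ of these integers, and each of them lies
between $0$ and $(CL)^C$. Thus, the number of distinct products of $L$
factors is bounded by a polynomial in $L$. For large $L$ it is less
than $2^L$, a contradiction.
\end{proof}

\end{document}
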